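\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\eul}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\whp}{w.h.p.}

\begin{document}

\title{The hard phase of quantitative group testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In quantitative group testing every test reports the number of infected individuals in a pool.
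Suppose that $k\sim n^\theta$ out of $n$ individuals are infected and that the pools are uniformly random sets.
Then $O(k)$ tests determine the infected set, but the known efficient decoders need order $k\ln n$ tests.
We prove that for $\theta<1/2$ the logarithmic factor is unavoidable, assuming that a planted version of label cover is hard.
With $o(k\ln n)$ tests no polynomial time algorithm finds even a constant fraction of the infected individuals.
The proof is an average-case reduction to the exact, noiseless model, so the conclusion also covers algebraic and lattice-based decoders.
Since spatially coupled designs can be decoded efficiently from $O(k)$ tests, the random design then loses an unbounded factor for purely computational reasons.
We support the hardness assumption with an unconditional low-degree bound.
\hfill{\em MSc: 68Q17, 68P30, 05C80}
\end{abstract}

\maketitle

\section{Introduction}

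\subsection{Background and motivation.}
Pooled testing poses two separate questions.
How many tests determine the infected individuals, and how many are needed to find them quickly?
For binary group testing Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick~\cite{CGHL} proved that the two answers coincide if the pools are arranged in a spatially coupled pattern.
For the plain random design they found no such algorithm.
They placed that problem on a list of inference tasks that may have a {\em hard phase}, in which the data determine the solution but no efficient algorithm finds it.
Whether such phases exist decides whether spatial coupling is a necessity or merely a convenience.

Another entry on their list is {\em quantitative group testing}, also known as coin weighing~\cite{ER}.
Here the apparent gap is not a constant but a factor of order $\ln n$.
Fix $\theta\in(0,1)$, let $k=\lceil n^\theta\rceil$ and let $V_1\subset[n]$ be a uniformly random set of $k$ infected individuals.
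In the {\em random design} with $m$ tests the matrix $A\in\{0,1\}^{m\times n}$ has independent uniform entries, independent of $V_1$, and test $a$ returns
\[
\hat\sigma_a=\sum_{x\in V_1}A_{ax}.
\]
A {\em decoder} is a possibly randomised algorithm $\cD$ that receives $k,A,\hat\sigma$ and outputs a set of $k$ individuals.

The information-theoretic threshold of this problem is
\begin{equation}\label{eq_inf}
m_{\mathrm{inf}}=\frac{2k\ln(n/k)}{\ln k}\sim\frac{2(1-\theta)}{\theta}\,k;
\end{equation}
see \cite{Djackov,FL,GHKL}.
A simple thresholding algorithm recovers $V_1$ with high probability (`\whp') once $m$ exceeds
\begin{equation}\label{eq_alg}
m_{\mathrm{thr}}=2\,\frac{1+\sqrt\theta}{1-\sqrt\theta}\,k\ln(n/k)
\end{equation}
by a constant factor~\cite{FL}.
Better efficient decoders for the random design improve the constant in \eqref{eq_alg}, but not its order.
Feige and Lellouche~\cite{FL} single out the number of tests that efficient decoders need as an open problem.
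By contrast, Hahn-Klimroth and M\"uller~\cite{HM} constructed a spatially coupled design that can be decoded efficiently from $O(k)$ tests.

Lower bounds for restricted classes of algorithms say rather little here.
The test results are exact linear equations, and such equations invite algebraic attacks.
Indeed, if $A$ had Gaussian entries given to sufficient precision, then lattice basis reduction would recover $V_1$ from a single test~\cite{ZG}.
We therefore give a reduction, which applies to all efficient algorithms.
It starts from a planted constraint satisfaction problem that involves no arithmetic.

\subsection{Planted label cover}
Let $r\geq2$.
An {\em $r$-template} $T$ is a bipartite graph between a set $[K]$ of {\em slots} and a set of {\em variables}.
Every variable $w$ has between $2$ and $r$ neighbours.
It also comes with a probability distribution $\mu_w$ on a finite alphabet that gives every symbol probability at least $1/r$.
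Writing $\partial$ for neighbourhoods, we call
\[
\kappa(T)=\max_{i\neq i'}|\partial i\cap\partial i'|
\]
the {\em overlap} of $T$.
Thus, any two slots share at most $\kappa(T)$ variables.

A {\em label cover instance} on $T$ with $N$ labels specifies for each edge $iw$ a map $\pi_{i,w}$ from $[N]$ to the alphabet of $w$.
A labelling $u\in[N]^K$ is {\em consistent} if for every variable $w$ the symbols $\pi_{i,w}(u_i)$, $i\in\partial w$, coincide.
The {\em planted instance} is generated as follows.
\begin{description}
\item[LC1] Choose $u^*\in[N]^K$ uniformly and, independently for every variable $w$, a symbol $z_w\sim\mu_w$.
\item[LC2] For every edge $iw$ set $\pi_{i,w}(u^*_i)=z_w$.
\item[LC3] For every edge $iw$ and every $u\neq u_i^*$ draw $\pi_{i,w}(u)\sim\mu_w$ independently.
\end{description}
In words, each slot receives a list of $N$ random strings, and one hidden string per slot fits a common assignment.

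\begin{conjecture}\label{conj}
Fix $r\geq2$ and $0<\gamma<1$.
Consider a sequence of $r$-templates $T$ and label counts $N\to\infty$ such that $K\leq N^\gamma$ and $\kappa(T)=o(\ln N)$.
Then every sequence of circuits of size $N^{O(1)}$ outputs $u^*$ on the planted instance with probability $o(1)$.
\end{conjecture}

The circuits may depend on the template.
The conjecture is an analogue of the planted clique conjecture.
Join two labels from different slots if they agree on the variables that the slots share.
This yields a graph on $KN$ vertices in which any two slots are joined with edge density $N^{-o(1)}$, and $u^*$ is a clique of size $K$.
The condition $K\leq N^\gamma$ keeps this clique polynomially smaller than $\sqrt{KN}$.
The condition on the overlap ensures that knowing a bounded number of planted labels shrinks the other lists only by a factor $N^{o(1)}$.

We prove the corresponding low-degree bound.
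Let $\cP$ be the law of the planted instance and let $\cQ$ be the null law, under which all $\pi_{i,w}(u)\sim\mu_w$ are independent.
Call $X_{i,u}=(\pi_{i,w}(u))_{w\in\partial i}$ a {\em row} of the instance.
A real function of the instance has {\em degree at most $d$} if it is a sum of functions each of which depends on at most $d$ rows.

\begin{theorem}\label{thm_low}
Let $0<\gamma<1$ and $N\geq2$.
Let $T$ be an $r$-template with $K\leq N^\gamma$ slots and overlap at most $\kappa$, where $\kappa\geq1$.
Then every function $F$ of degree at most $(1-\gamma)\ln N/(\kappa\ln r)$ satisfies
\[
\left(\E_{\cP}F-\E_{\cQ}F\right)^2\leq\frac{\mathrm{Var}_{\cQ}F}{N^{(1-\gamma)/2}-1}.
\]
\end{theorem}

Under the assumptions of Conjecture~\ref{conj} the admissible degree tends to infinity.

\subsection{The lower bound}
The main result determines the order of the number of tests that efficient decoders need on the random design.

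\begin{theorem}\label{thm_main}
Assume Conjecture~\ref{conj}.
Let $0<\theta<1/2$, $\alpha>0$ and $m=o(k\ln n)$.
Then every polynomial time decoder $\cD$ satisfies
\[
\pr\left[|\cD(A,\hat\sigma)\cap V_1|\geq\alpha k\right]=o(1).
\]
\end{theorem}

In view of \eqref{eq_inf} and \eqref{eq_alg}, the hard phase thus extends from order $k$ up to order $k\ln n$ tests.
Throughout this range the results determine $V_1$ exactly, while efficient algorithms cannot identify any fixed fraction of it.
Theorem~\ref{thm_main} follows from the next statement, which is unconditional.

\begin{theorem}\label{thm_red}
Let $0<\theta<1$, $0<\nu<1-\theta$, $0<\alpha\leq1$ and $m=o(k\ln n)$, and set $N=\lceil n^\nu\rceil$.
There is a randomised polynomial time algorithm that constructs a $128$-template $T$ with at most $k$ slots, receives the planted instance on $T$ with $N$ labels, and then makes a single call to a given decoder $\cD$.
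The template has overlap $o(\ln n)$ \whp, and the algorithm outputs $u^*$ with probability at least
\[
\pr\left[|\cD(A,\hat\sigma)\cap V_1|\geq\alpha k\right]-o(1).
\]
\end{theorem}

Hence, the full strength of the conjecture is not needed to obtain a hard phase.
If it holds for $r=128$ and a single $\gamma>0$, then the conclusion of Theorem~\ref{thm_main} holds for all $\theta<\gamma/(1+\gamma)$.

Since the lower bound concerns exact counts, it passes to every less informative kind of test.

\begin{corollary}\label{cor_noise}
The conclusion of Theorem~\ref{thm_main} remains true if the decoder observes, instead of $\hat\sigma$, the output of any channel with input $\hat\sigma$ that can be simulated in polynomial time.
\end{corollary}

This covers quantised counts and additive noise at any level.
Replacing $A_{ax}$ by $2A_{ax}-1$, it also covers sparse linear regression with binary coefficients and independent uniform $\pm1$ covariates.
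For Gaussian noise of variance $s^2$ the information-theoretic threshold has order $k\ln(n/k)/\ln(1+k/s^2)$ by~\cite{LSLM}.
So the hard phase persists whenever $s^2=o(k)$.

\subsection{Discussion}
El Alaoui, Ramdas, Krzakala, Zdeborov\'a and Jordan~\cite{Alaoui1,Alaoui2} exhibited the logarithmic gap between exhaustive search and message passing in the case of a linear number of infected individuals.
For $k\sim n^\theta$ the corresponding bounds are in~\cite{FL,GHKL}.
Rigorous evidence of hardness in neighbouring models has concerned restricted classes of algorithms.
For binary group testing, Coja-Oghlan, Gebhard, Hahn-Klimroth, Wein and Zadik~\cite{CGHWZ} located the threshold at which low-degree polynomials can detect an infected set.
For sparse regression with Gaussian covariates there are results on the overlap gap property~\cite{GZ} and on low-degree polynomials~\cite{FP}.

Reductions are known for other variants of sparse regression.
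Brennan and Bresler~\cite{BB} treat mixtures and contaminated samples, starting from variants of planted clique.
Gupte, Vafa and Vaikuntanathan~\cite{GVV} start from lattice problems and treat ill-conditioned designs, as well as isotropic designs with too few samples to identify the signal.
Kelner, Koehler, Meka and Rohatgi~\cite{KKMR} treat correlated designs under an assumption on negatively spiked sparse PCA.
We are not aware of an earlier reduction to noiseless quantitative group testing on the random design.

Conjecture~\ref{conj} belongs to a familiar family of assumptions.
Random and planted label cover were studied by Chlamt\'a\v c, Manurangsi, Moshkovitz and Vijayaraghavan~\cite{CMMV}.
If we regard a label as the set of pairs $(w,\pi_{i,w}(u))$, then the planted labels form a small non-expanding set in a random unbalanced bipartite graph.
Hardness assumptions of this kind go back to Applebaum, Barak and Wigderson~\cite{ABW} and include the dense versus random conjecture for hypergraphs~\cite{CDM,DMW}.
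Our parameters differ from theirs, because a label has polynomially many symbols and the distributions $\mu_w$ need not be uniform.
The proof of Theorem~\ref{thm_low} follows the standard low-degree method~\cite{Hopkins,KWB}.

The reduction has to produce exact counts without knowing who is infected.
For each test we arrange the slots on a ring and let neighbouring groups of slots pass a small random carry to each other.
The carries cancel along the planted labelling, so the count is known.
For any single label they look like independent noise.
The carries come from rounding partial sums, as in systematic sampling~\cite{Madow}, but each partial sum is randomised separately.
This keeps the construction local, and two slots end up sharing only $O(m/k)$ variables on average.
That is where the scale $k\ln n$ enters.
A small bias remains, and we remove it by rejection sampling in the spirit of~\cite{BBH}.

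The result has three limitations.
First, it is conditional.
We formulate Conjecture~\ref{conj} in this form here and do not derive it from planted clique or from a lattice assumption.
Theorem~\ref{thm_low} is evidence for the conjecture, not a proof.
Second, the reduction needs $KN\leq n$ while the conjecture needs $K\leq N^\gamma$, which leaves $\theta\geq1/2$ open.
Third, we obtain the order of the algorithmic threshold and not its leading constant.
For this reason the argument does not settle the constant-factor gap for binary group testing from~\cite{CGHL}.

\subsection{Organisation}
Section~\ref{sec_pre} lists the tools that we use.
Section~\ref{sec_red} describes the reduction and proves Theorems~\ref{thm_main} and~\ref{thm_red} along with Corollary~\ref{cor_noise}.
Section~\ref{sec_low} contains the proof of Theorem~\ref{thm_low}.

\section{Preliminaries}\label{sec_pre}

Asymptotic notation refers to $n\to\infty$ with $\theta,\nu,\alpha$ fixed, and we assume throughout that $n$ is large.
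We write $\dTV$ for total variation distance, $x_+=\max\{x,0\}$, and $U$ for the uniform distribution on $\{0,1\}^m$.
For a set $S$ of slots we let $\partial S=\bigcup_{i\in S}\partial i$.
We use the following standard tail bounds.

\begin{lemma}[\cite{JLR}]\label{lem_tail}
Let $X\sim\Bin(M,p)$ have mean $\lambda>0$.
Then for all $x>0$,
\[
\pr[|X-\lambda|\geq x]\leq2\exp(-2x^2/M),\qquad
\pr[X\leq\lambda/2]\leq\exp(-\lambda/8),\qquad
\pr[X\geq x]\leq(\eul\lambda/x)^x.
\]
\end{lemma}

We also need the orthogonal decomposition of a function of independent random variables.

\begin{lemma}[{\cite[Section~8.3]{OD}}]\label{lem_ES}
Let $X_1,\ldots,X_K$ be independent with finite ranges and let $\Lambda$ be a real function of them.
Then $\Lambda=\sum_{S\subset[K]}\Lambda_S$, where $\Lambda_S$ depends only on $X_S=(X_i)_{i\in S}$ and has mean zero in each of these variables when the others are fixed.
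Moreover, $\Lambda_\emptyset=\E\Lambda$ and $\E[\Lambda_S^2]\leq\E[\E[\Lambda\mid X_S]^2]$.
\end{lemma}

\section{The reduction}\label{sec_red}

In this section we fix $\theta,\nu,\alpha$ as in Theorem~\ref{thm_red}.
A decoder can ignore tests, so we may increase $m$ and assume that
\begin{equation}\label{eq_m}
k\ln\ln n\leq m=o(k\ln n).
\end{equation}
Let
\[
J=\lfloor k/8\rfloor,\qquad K=8J,\qquad N=\lceil n^\nu\rceil,\qquad\rho=\frac{2KN}{n-k}=O(n^{\theta+\nu-1}).
\]
In particular, $k-7\leq K\leq k$ and $\rho=o(1)$.

\subsection{Outline}
Every label of the label cover instance will become a column of the test matrix, and the planted labels will become infected individuals.
The main ingredient is a local rule that simulates one test with a prescribed count $y$.
Think of $K$ positions $(j,h)\in[J]\times\{0,\ldots,7\}$, arranged in $J$ cells of size eight along a ring.
Cell indices are read modulo $J$.
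Let $\Sigma=\{0,1,2\}\times\{0,\ldots,7\}$.

\begin{proposition}\label{prop_gadget}
For every integer $y\in[K/4,3K/4]$ there are explicit distributions $\mu^y_1,\ldots,\mu^y_J$ on $\Sigma$, with all probabilities in $[1/128,1/8]$, and explicit functions $f^y_{j,h}:\Sigma^2\to\{0,1\}$ with the following properties.
\begin{enumerate}[(i)]
\item For all $z_1,\ldots,z_J\in\Sigma$ we have $\sum_{j,h}f^y_{j,h}(z_{j-1},z_j)=y$.
\item If $z\sim\mu^y_{j-1}$ and $z'\sim\mu^y_j$ are independent, then $\E f^y_{j,h}(z,z')=y/K$ for every $h$.
\end{enumerate}
\end{proposition}

We prove Proposition~\ref{prop_gadget} in Section~\ref{sec_gadget}.
The reduction begins by choosing the counts.
For $y\in\{0,\ldots,K\}^m$ put $\eps_a=2y_a/K-1$, and let $\cY$ be the set of all $y$ such that
\begin{equation}\label{eq_Y}
\max_a|\eps_a|\leq\frac12\qquad\mbox{and}\qquad\sum_a\eps_a^2\leq\sqrt{\frac{m\ln n}K}.
\end{equation}
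By \eqref{eq_m} the last bound is $o(\ln n)$.
If the $y_a$ are independent $\Bin(K,1/2)$ variables, then $\E\sum_a\eps_a^2=m/K$.
Hence, Lemma~\ref{lem_tail} and Markov's inequality give
\begin{equation}\label{eq_PY}
\pr[y\notin\cY]\leq2m\exp(-K/8)+\sqrt{\frac m{K\ln n}}=o(1).
\end{equation}
The template is constructed as follows.
\begin{description}
\item[R1] Draw $y$ from $\Bin(K,1/2)^{\otimes m}$ conditioned on $\cY$.
Independently for each test $a\in[m]$, draw a uniformly random bijection $\phi_a:[K]\to[J]\times\{0,\ldots,7\}$.
\item[R2] Introduce variables $(a,j)\in[m]\times[J]$ with distributions $\mu_{(a,j)}=\mu^{y_a}_j$.
If $\phi_a(i)=(j,h)$, then join slot $i$ to the variables $(a,j-1)$ and $(a,j)$.
\end{description}
Every variable has $16$ neighbours and every slot has $2m$ neighbours.
Thus, {\bf R1}--{\bf R2} produce a $128$-template $T$.

\begin{proposition}\label{prop_overlap}
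There is a deterministic sequence $\kappa_n=o(\ln n)$ such that $\kappa(T)\leq\kappa_n$ \whp
\end{proposition}

The proof is in Section~\ref{sec_overlap}.
Now suppose that we receive the planted instance on $T$.
\begin{description}
\item[R3] For every slot $i$ and label $u$ define the {\em label column} $c_{i,u}\in\{0,1\}^m$ by
\[
c_{i,u}(a)=f^{y_a}_{j,h}\left(\pi_{i,(a,j-1)}(u),\pi_{i,(a,j)}(u)\right),\qquad\mbox{where }(j,h)=\phi_a(i).
\]
\end{description}
We call the $K$ columns $c_{i,u_i^*}$ {\em planted}.
Let $P_y$ be the distribution on $\{0,1\}^m$ with independent coordinates of means $y_a/K$.

\begin{proposition}\label{prop_columns}
Given $y$ and $u^*$, the planted columns form a uniformly random $m\times K$ binary matrix with row sums $y$.
The other $K(N-1)$ label columns are independent of the planted ones and of each other, and each has distribution $P_y$.
\end{proposition}

We prove this in Section~\ref{sec_columns}.
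The planted columns thus have the distribution that we want.
The other columns are slightly biased towards the test results.
We cannot correct them individually, because we do not know which columns are planted.
Instead we add many further columns with a compensating bias.
Let $R_y$ be the probability distribution on $\{0,1\}^m$ proportional to $(U-\rho P_y)_+$.

\begin{proposition}\label{prop_dilute}
Uniformly for $y\in\cY$ we have $\dTV(\rho P_y+(1-\rho)R_y,U)=o(1/n)$.
\end{proposition}

The proof can be found in Section~\ref{sec_dilute}.
We can now assemble the input of the decoder.
\begin{description}
\item[R4] Draw $B'\sim\Bin(n-k,\rho)$ and let $B=\max\{B',K(N-1)\}$.
Independently generate $B-K(N-1)$ columns from $P_y$, $n-k-B$ columns from $R_y$, and $k-K$ {\em spare} columns from $U$.
\item[R5] Arrange these columns and the $KN$ label columns in a uniformly random order to form an $m\times n$ matrix $A'$.
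Let $\hat\sigma'$ be $y$ plus the sum of the spare columns.
Compute $D=\cD(A',\hat\sigma')$.
\end{description}
Let $V_1'\subset[n]$ be the set of positions of the planted and the spare columns in $A'$.

\begin{corollary}\label{cor_tv}
The laws of $(A',\hat\sigma',V_1')$ and $(A,\hat\sigma,V_1)$ have total variation distance $o(1)$.
\end{corollary}
\begin{proof}
The triple $(A,\hat\sigma,V_1)$ can be generated as follows.
Draw $y$ from $\Bin(K,1/2)^{\otimes m}$ and then $K$ infected columns uniformly subject to the row sums $y$.
Add $k-K$ infected and $n-k$ healthy columns from $U$, and shuffle.
By \eqref{eq_PY}, conditioning on $y\in\cY$ changes the law by $o(1)$.

By Proposition~\ref{prop_columns}, given $y$ the planted and the spare columns have exactly the law of these infected columns, and their sum is $\hat\sigma'$.
Given $y$ and $B$, the remaining columns of $A'$ are independent of them and consist of $B$ independent samples from $P_y$ and $n-k-B$ independent samples from $R_y$.
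Since $\E B'=2KN$, Lemma~\ref{lem_tail} shows that $B=B'$ \whp{}
With $B'$ in place of $B$, these columns, taken in random order, are $n-k$ independent samples from $\rho P_y+(1-\rho)R_y$.
By Proposition~\ref{prop_dilute}, replacing all of them by samples from $U$ changes the law by $o(1)$.
\end{proof}

It remains to get from a constant fraction of the planted labels to all of them.
Let $s=\lceil\ln n\rceil$.
\begin{description}
\item[R6] Repeat the following $\lceil n(4/\alpha)^s\rceil$ times.
Choose a uniformly random $s$-element subset of $D$.
If it consists of label columns from $s$ distinct slots, then give those slots the corresponding labels.
For each other slot, choose the first label, if there is one, that agrees with these $s$ labels on all shared variables.
If this produces a consistent labelling, then output it and stop.
\end{description}

\begin{proposition}\label{prop_complete}
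The probability that $|D\cap V_1'|\geq\alpha k$ but {\bf R6} fails to output $u^*$ is $o(1)$.
\end{proposition}

We prove Proposition~\ref{prop_complete} in Section~\ref{sec_complete}.

\begin{proof}[Proof of Theorem~\ref{thm_red}]
The bound on the overlap is Proposition~\ref{prop_overlap}.
The bound on the success probability follows from Corollary~\ref{cor_tv} and Proposition~\ref{prop_complete}.

It remains to check the running time.
All probabilities in {\bf R1}--{\bf R5} are rational numbers of polynomial length.
To sample from $R_y$, draw $x\sim U$ and accept it with probability $(1-\rho P_y(x)/U(x))_+$.
A trial succeeds with probability at least $1-\rho$.
Similarly, the conditioning in {\bf R1} can be done by rejection, due to \eqref{eq_PY}.
Therefore, all random choices can be made in polynomial time up to an exponentially small error.
Finally, the number of repetitions in {\bf R6} is $n^{O(1)}$.
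\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We may assume that $\alpha\leq1$.
Suppose that for some $\eta>0$ and infinitely many $n$ a polynomial time decoder finds at least $\alpha k$ infected individuals with probability at least $\eta$.
Choose $\gamma<1$ with $\theta<\gamma/(1+\gamma)$, which is possible because $\theta<1/2$.
Then choose $\nu$ with $\theta/\gamma<\nu<1-\theta$.
For large $n$ we have $K\leq N^\gamma$, and $n=N^{O(1)}$.

By Theorem~\ref{thm_red}, for infinitely many $n$ the event that $\kappa(T)\leq\kappa_n$ and the reduction outputs $u^*$ has probability at least $\eta/2$.
Fix the random bits of the reduction and of the decoder so as to maximise the conditional probability of this event.
We obtain a fixed $128$-template of overlap $o(\ln N)$ and a circuit of size $N^{O(1)}$ that finds $u^*$ with probability at least $\eta/2$.
This contradicts Conjecture~\ref{conj}.
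\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_noise}]
Simulating the channel and then running the given algorithm yields a polynomial time decoder for the noiseless problem.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_gadget}}\label{sec_gadget}
Let $\beta=y/J\in[2,6]$ be the average count per cell.
For $0\leq j\leq J$ define
\begin{equation}\label{eq_dt}
d_j=\lfloor j\beta+1/2\rfloor,\qquad t_j=\frac{1+j\beta-d_j}2\in[1/4,3/4].
\end{equation}
Then $d_0=0$, $d_J=y$ and $t_0=t_J=1/2$.
Moreover, for $j\in[J]$,
\begin{equation}\label{eq_step}
d_j-d_{j-1}\in\{\lfloor\beta\rfloor,\lceil\beta\rceil\}\subset[2,6].
\end{equation}
Let $\mu^y_j$ be the product of $\Bin(2,t_j)$ and the uniform distribution on $\{0,\ldots,7\}$.
Since $t_0=t_J$, this is consistent with reading $j$ modulo $J$.
The probabilities of $\Bin(2,t_j)$ lie in $[1/16,9/16]$, and so those of $\mu^y_j$ lie in $[1/128,1/8]$.

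The first coordinate of a symbol serves as the carry and the second as a rotation of the cell.
For $z=(b,q)$, $z'=(b',q')\in\Sigma$ and $j\in[J]$ set
\[
C_j(z,z')=d_j-d_{j-1}+b'-b,\qquad
f^y_{j,h}(z,z')=\mathbf 1\left\{\big((h+q')\bmod8\big)<C_j(z,z')\right\}.
\]
By \eqref{eq_step}, $C_j(z,z')$ is an integer between $0$ and $8$.
As $h$ ranges over $\{0,\ldots,7\}$, so does $(h+q')\bmod8$.
Hence,
\begin{equation}\label{eq_cell}
\sum_{h=0}^7f^y_{j,h}(z,z')=C_j(z,z').
\end{equation}
Write $z_j=(b_j,q_j)$ with $z_0=z_J$.
Summing \eqref{eq_cell} over the cells, we obtain the telescoping sum
\[
\sum_{j,h}f^y_{j,h}(z_{j-1},z_j)=d_J-d_0+b_J-b_0=y,
\]
which proves (i).

In the situation of (ii) the rotation $q'$ is uniform and independent of $b,b'$.
Therefore, \eqref{eq_dt} yields
\[
\E f^y_{j,h}(z,z')=\frac{\E C_j(z,z')}8=\frac{d_j-d_{j-1}+2t_j-2t_{j-1}}8=\frac\beta8=\frac yK,
\]
as claimed.\qed

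\subsection{Proof of Proposition~\ref{prop_overlap}}\label{sec_overlap}
Fix two slots $i\neq i'$.
They share a variable of test $a$ only if $\phi_a$ puts them in the same cell or in adjacent cells.
This has probability at most $23/(K-1)$, independently for different $a$.
In that case they share at most two variables of the test.
Hence, $|\partial i\cap\partial i'|$ is stochastically dominated by $2X$, where $X$ is binomial with mean $\lambda=23m/(K-1)$.

By \eqref{eq_m} we have $\omega=\ln(n)/\lambda\to\infty$.
Let $x=\lceil6\ln(n)/\ln\omega\rceil=o(\ln n)$.
Then
\[
\frac x{\eul\lambda}\geq\frac{6\omega}{\eul\ln\omega}\geq\sqrt\omega.
\]
Thus, Lemma~\ref{lem_tail} gives $\pr[X\geq x]\leq\omega^{-x/2}\leq n^{-3}$.
A union bound over the pairs of slots proves the assertion with $\kappa_n=2x$.\qed

\subsection{Proof of Proposition~\ref{prop_columns}}\label{sec_columns}
Condition on $y$ and $u^*$.
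The distribution of the symbol $z_{(a,j)}$ from {\bf LC1} depends only on $y_a$ and $j$.
Therefore, these symbols are independent of the bijections $\phi_1,\ldots,\phi_m$.
For each test define
\[
g_a(j,h)=f^{y_a}_{j,h}(z_{(a,j-1)},z_{(a,j)}).
\]
By Proposition~\ref{prop_gadget}(i), the function $g_a$ takes the value one exactly $y_a$ times.
By {\bf LC2} and {\bf R3}, row $a$ of the planted matrix equals $g_a\circ\phi_a$.
Since $\phi_a$ is uniform and independent of $g_a$, this row is a uniformly random vector of weight $y_a$.
Different rows involve different variables and different bijections, so they are independent.
This proves the first assertion.

Now condition also on all $\phi_a$ and all $z_w$, which determine the planted columns.
For $u\neq u_i^*$ the entry $c_{i,u}(a)$ is a function of two independent symbols drawn in {\bf LC3}.
No other entry uses these symbols.
By Proposition~\ref{prop_gadget}(ii) the entry has mean $y_a/K$, whatever the value of $\phi_a(i)$.
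Hence, the columns with $u\neq u_i^*$ are conditionally independent with law $P_y$.
This conditional law depends only on $y$, which proves the second assertion.\qed

\subsection{Proof of Proposition~\ref{prop_dilute}}\label{sec_dilute}
Fix $y\in\cY$.
The likelihood ratio of $P_y$ with respect to $U$ is
\[
L(x)=\prod_{a=1}^m\big(1+\eps_a(2x_a-1)\big).
\]

\begin{lemma}\label{lem_LR}
Uniformly for $y\in\cY$ we have $P_y(\rho L>1)\leq n^{-2+o(1)}$.
\end{lemma}
\begin{proof}
Fix an integer $\ell$ with $\ell(1-\theta-\nu)\geq2$.
Using $0\leq1+t\leq\eul^t$ for $|t|\leq1/2$, the bound $\cosh t\leq\exp(t^2/2)$ and \eqref{eq_Y}, we find
\[
\E_{P_y}[L^\ell]=\E_U[L^{\ell+1}]\leq\prod_a\cosh\big((\ell+1)\eps_a\big)\leq\exp\Big(\frac{(\ell+1)^2}2\sum_a\eps_a^2\Big)=n^{o(1)}.
\]
Since $\rho^\ell=O(n^{-2})$, the assertion follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_dilute}]
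The total mass of $(U-\rho P_y)_+$ is at least $1-\rho$.
Hence, $(1-\rho)R_y\leq(U-\rho P_y)_+$ pointwise.
The mixture $M=\rho P_y+(1-\rho)R_y$ therefore satisfies
\[
M\leq\rho P_y+(U-\rho P_y)_+=U+(\rho P_y-U)_+.
\]
Consequently,
\[
\dTV(M,U)=\sum_x(M(x)-U(x))_+\leq\sum_x(\rho P_y(x)-U(x))_+\leq\rho P_y(\rho L>1).
\]
By Lemma~\ref{lem_LR} this is $o(1/n)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_complete}}\label{sec_complete}
We need two properties of the planted instance.
The first shows that {\bf R6} cannot output a wrong labelling.

\begin{lemma}\label{lem_unique}
With high probability $u^*$ is the only consistent labelling.
\end{lemma}
\begin{proof}
Condition on $T$, $u^*$ and the symbols $z_w$.
Consider a labelling $u$ that differs from $u^*$ exactly on a set $I$ of $\ell\geq1$ slots.
For a variable $w$ let $x_w=|\partial w\cap I|$.
The $x_w$ symbols $\pi_{i,w}(u_i)$ with $i\in\partial w\cap I$ are independent samples from $\mu_w$, whose probabilities are at most $1/8$.
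If $x_w<16$, then consistency forces all of them to equal $z_w$, which has probability at most $8^{-x_w}$.
If $x_w=16$, then they have to coincide, which has probability at most $8^{-15}$.
In both cases the probability is at most $8^{-x_w/2}$.

Different variables are independent, and $\sum_wx_w=2m\ell$.
So $u$ is consistent with probability at most $8^{-m\ell}$.
There are at most $(KN)^\ell$ such labellings, and $\sum_{\ell\geq1}(KN8^{-m})^\ell=o(1)$ by \eqref{eq_m}.
\end{proof}

Call a set $S$ of $s$ slots {\em good} if for every slot $i\notin S$ the planted label $u_i^*$ is the only label $u$ with $\pi_{i,w}(u)=z_w$ for all $w\in\partial i\cap\partial S$.
Otherwise call $S$ {\em bad}.

\begin{lemma}\label{lem_good}
With high probability there are at most $\frac12(\alpha/4)^s\binom Ks$ bad sets.
\end{lemma}
\begin{proof}
Condition on $y$ and $u^*$.
Fix $S$, a slot $i\notin S$ and a label $u\neq u_i^*$.
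Consider a test $a$ and let $(j,h)=\phi_a(i)$.
The slot at position $(j,(h+1)\bmod8)$ belongs to $S$ with probability $s/(K-1)\geq s/K$.
If it does, then $w=(a,j)$ lies in $\partial i\cap\partial S$, and $\pi_{i,w}(u)\neq z_w$ with conditional probability at least $7/8$.
The tests are independent.
Hence, $u$ agrees with the planted symbols on all of $\partial i\cap\partial S$ with probability at most $\exp(-7sm/(8K))$.

Summing over $i$ and $u$ and using \eqref{eq_m}, we conclude that $S$ is bad with probability at most
\[
KN\exp\Big(-\frac{7sm}{8K}\Big)\leq n^{1-\frac78\ln\ln n}.
\]
Since $(\alpha/4)^s=n^{-O(1)}$, the assertion follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_complete}]
Condition on any outcome of the instance and of steps {\bf R1}--{\bf R5} for which the conclusions of Lemmas~\ref{lem_unique} and~\ref{lem_good} hold and $|D\cap V_1'|\geq\alpha k$.
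There are at most seven spare columns, so $D$ contains $x\geq\alpha k-7$ planted columns.
The probability that a single repetition of {\bf R6} selects the planted columns of a good set is at least
\[
\binom ks^{-1}\left[\binom xs-\frac12\Big(\frac\alpha4\Big)^s\binom Ks\right]\geq\Big(\frac{x-s}k\Big)^s-\frac12\Big(\frac\alpha4\Big)^s\geq\frac12\Big(\frac\alpha4\Big)^s.
\]
In that case the selected labels reveal $z_w$ for all $w\in\partial S$, and the repetition produces $u^*$.
Therefore, the probability that no repetition produces $u^*$ is at most $\exp(-n/2)$.
As $u^*$ is the only consistent labelling, {\bf R6} cannot stop with a different output.
\end{proof}

\section{Low-degree evidence for the conjecture}\label{sec_low}

In this section we prove Theorem~\ref{thm_low}.
All expectations refer to the null law $\cQ$ unless stated otherwise.
Under $\cQ$ the rows $X_{i,u}$ are independent.

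Let $X_1,\ldots,X_K$ be independent null rows, one for each slot.
Let $\Lambda(X_1,\ldots,X_K)$ be the density of the joint law of the $K$ planted rows with respect to the law of $X_1,\ldots,X_K$.
Then
\begin{equation}\label{eq_density}
\frac{\mathrm d\cP}{\mathrm d\cQ}=N^{-K}\sum_{u\in[N]^K}\Lambda(X_{1,u_1},\ldots,X_{K,u_K}).
\end{equation}
We decompose $\Lambda=\sum_S\Lambda_S$ as in Lemma~\ref{lem_ES} and begin by bounding the components.

\begin{lemma}\label{lem_comp}
For every $S\subset[K]$ we have $\E[\Lambda_S^2]\leq r^{\kappa\binom{|S|}2}$.
\end{lemma}
\begin{proof}
The function $\E[\Lambda\mid X_S]$ is the density of the law of the planted rows of the slots in $S$.
It factorises over the variables.
Consider a variable $w$ with $x_w=|\partial w\cap S|\geq1$.
Its factor equals $\mu_w(z)^{1-x_w}$ if all $x_w$ symbols equal $z$, and it vanishes if they do not coincide.
The second moment of this factor is
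\[
\sum_z\mu_w(z)^{x_w}\mu_w(z)^{2-2x_w}=\sum_z\mu_w(z)\,\mu_w(z)^{1-x_w}\leq r^{x_w-1}\leq r^{\binom{x_w}2}.
\]
The factors are independent.
Moreover, double counting shows that
\[
\sum_w\binom{x_w}2=\sum_{\{i,i'\}\subset S}|\partial i\cap\partial i'|\leq\kappa\binom{|S|}2.
\]
Thus, the assertion follows from Lemma~\ref{lem_ES}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_low}]
Let $d=\lfloor(1-\gamma)\ln N/(\kappa\ln r)\rfloor$.
Inserting the decomposition of $\Lambda$ into \eqref{eq_density}, we obtain
\begin{equation}\label{eq_expand}
\frac{\mathrm d\cP}{\mathrm d\cQ}=1+\sum_{\emptyset\neq S\subset[K]}N^{-|S|}\sum_{u\in[N]^S}\Lambda_S\big((X_{i,u_i})_{i\in S}\big).
\end{equation}
Different terms of the double sum depend on different sets of rows, and each term has mean zero in each of its rows.
Hence, the terms are orthogonal.
For the same reason a term with $|S|>d$ is orthogonal to every function of degree at most $d$.

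Let $H$ be the sum of the terms in \eqref{eq_expand} with $1\leq|S|\leq d$.
Then $\E H=0$, and every $F$ of degree at most $d$ satisfies
\[
\E_{\cP}F-\E_{\cQ}F=\E[(F-\E F)H].
\]
By orthogonality, Lemma~\ref{lem_comp} and the choice of $d$,
\[
\E[H^2]=\sum_{1\leq|S|\leq d}N^{-|S|}\E[\Lambda_S^2]
\leq\sum_{t=1}^d\Big(\frac KN\,r^{\kappa d/2}\Big)^t
\leq\sum_{t\geq1}N^{-t(1-\gamma)/2}=\frac1{N^{(1-\gamma)/2}-1}.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\end{document}
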